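\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\title{Derivation of the Vlasov-Stokes equations beyond short times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ spheres with inertia in a Stokes flow, in the scaling that formally leads to the Vlasov-Stokes equations. For monokinetic data the mean-field limit was known for short times. We prove it on the whole interval of existence of the Lipschitz solution, under a mild non-concentration condition. We then drop the monokinetic assumption. For independent initial data and on any time interval, the particles follow the limit characteristics at rate $(\log N/N)^{1/2}$ until two of them first come within a fixed multiple of their radius. With probability bounded away from zero no such contact occurs, and typically all contacts can be prevented by moving a bounded number of particles by a bounded number of radii. As a consequence, almost surely a subsequence of the particle systems converges to the Vlasov-Stokes solution for all times.
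\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider $N$ rigid spheres $B_i=B(X_i,R)\subset\R^3$ which translate with velocities $V_i$ through a viscous fluid. The fluid velocity $u_N\in\dot H^1(\R^3)$ solves
\begin{equation}\label{eq:stokes}
-\Delta u_N+\nabla p_N=0,\quad \dv u_N=0\quad\text{in }\R^3\setminus\bigcup_i\overline{B_i},\qquad u_N=V_i\quad\text{on }\overline{B_i},
\end{equation}
and the spheres obey Newton's law
\begin{equation}\label{eq:newton}
\dot X_i=V_i,\qquad \dot V_i=g-G_i,\qquad G_i:=-N\int_{\partial B_i}\sigma(u_N,p_N)n .
\end{equation}
Here $g\in\R^3$ is gravity, $\sigma(u,p)=\nabla u+\nabla u^T-p\Id$, and $n$ points out of $B_i$. This is a smooth ODE as long as the spheres do not touch. If $6\pi NR=1$, the formal limit as $N\to\infty$ is the Vlasov-Stokes system
\begin{equation}\label{eq:VS}
\partial_tf+v\cdot\nabla_xf+\dv_v\big((g+u-v)f\big)=0,\qquad -\Delta u+\nabla p=\int(v-u)f\dd v,\qquad \dv u=0,
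\end{equation}
with $u(t)\in\dot H^1(\R^3)$. For monokinetic densities $f=\rho\otimes\delta_{w}$ it becomes
\begin{equation}\label{eq:MVS}
\partial_t\rho+\dv(\rho w)=0,\quad \partial_tw+w\cdot\nabla w=g+u-w,\quad -\Delta u+\nabla p=\rho(w-u),\quad\dv u=0 .
\end{equation}

Few results justify this limit. Without particle inertia one obtains the transport-Stokes equation \cite{Hof18,Mec19}, and the same is true when the inertia vanishes as $N\to\infty$ \cite{HS23a}. In the latter regime H\"ofer and Schubert \cite{HS23b} showed that \eqref{eq:VS} gives a better approximation, which is a perturbative derivation. Vlasov-Navier-Stokes type systems have been obtained from models with a prescribed, smeared-out drag \cite{FLR19,GOPR26} and from Boltzmann mixtures \cite{LX26}, but these models do not resolve the flow around the particles. The interaction in \eqref{eq:newton} is implicit, depends on the velocities, and is singular like $|x|^{-1}$. It is therefore not covered by the results on singular binary forces in \cite{HJ15,Gra21,NN26}.

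The closest earlier work is that of H\"ofer, Mecherbet and Schubert \cite{HMS25}. To our knowledge it is the only derivation from \eqref{eq:stokes}--\eqref{eq:newton} at fixed inertia. They obtain \eqref{eq:MVS} up to a short time $T^*$, and leave open whether one can reach the time of existence $\bar T$ of the limit solution.

This article addresses both restrictions of that result. We identify a quantity which governs the time of validity in the monokinetic case, and we reach $\bar T$ when it is small. We then derive the full kinetic system \eqref{eq:VS} on arbitrary time intervals, for a set of independent initial data whose probability is bounded below.

\subsection{Notation}

We write $Z_i=(X_i,V_i)$ and $Z_i^0=(X_i^0,V_i^0)=Z_i(0)$. The empirical measures are $f^N=\frac1N\sum_i\delta_{Z_i}$ and $\rho^N=\frac1N\sum_i\delta_{X_i}$, and $\W_p$ is the Wasserstein distance. For $i\ne j$ we set
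\[
d_{ij}=|X_i-X_j|,\qquad m_{ij}(t)=\min_{s\le t}d_{ij}(s),\qquad \dmin=\min_{i\neq j}d_{ij},\qquad S_\beta=\max_i\sum_{j\ne i}d_{ij}^{-\beta}.
\]
Discrete norms are normalized: $|Y|_p^p=\frac1N\sum_i|Y_i|^p$ and $|Y|_\infty=\max_i|Y_i|$. The Oseen tensor is $\Phi(x)=\frac1{8\pi|x|}\big(\Id+\frac{x\otimes x}{|x|^2}\big)$. Bars, hats and primes indicate to which family of trajectories a quantity belongs.

\subsection{Main results}

The assumptions of \cite{HMS25} are
\begin{align}
6\pi NR&=1,\tag{H1}\label{H1}\\
\sup_N\frac{S_2(0)}N&<\infty.\tag{H2}\label{H2}
\end{align}
What matters for the time of validity is the part of the sum in \eqref{H2} that comes from microscopic distances:
\[
\kappa:=\lim_{r\to0}\limsup_{N\to\infty}\kappa_N(r),\qquad \kappa_N(r):=\max_i\frac1N\sum_{j\ne i}\frac{\1_{d_{ij}(0)\le r}}{d_{ij}(0)^2}.
\]

\begin{thm}\label{thm:mono}
Let $(\rho,w)\in L^\infty(0,\bar T;\mathcal P(\R^3)\cap L^\infty(\R^3))\times W^{1,\infty}([0,\bar T]\times\R^3)$ solve \eqref{eq:MVS} with data $(\rho_0,w_0)$, and let $f=\rho\otimes\delta_w$. There is $c>0$, depending only on $\bar T$ and this solution, with the following property. Assume \eqref{H1}, \eqref{H2}, $V_i^0=w_0(X_i^0)$ and $\W_2(\rho^N(0),\rho_0)\to0$. If $T\le\bar T$ and $\kappa T^2\le c$, then there are $C$ and $N^*$ such that for $N\ge N^*$, $t\le T$ and $i\ne j$,
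\begin{align}
\W_2(f^N(t),f(t))&\le C\,\W_2(\rho^N(0),\rho_0),\label{eq:monoW}\\
d_{ij}(t)&\ge\tfrac12e^{-t\|\nabla w\|_\infty}d_{ij}(0).\label{eq:monod}
\end{align}
In particular, if $\kappa=0$ these estimates hold on all of $[0,\bar T]$.
\end{thm}

For the control of the distances, the condition on $\kappa T^2$ is optimal up to the value of $c$.

\begin{prop}\label{prop:sharp}
Let $g=0$. There is a global Lipschitz solution of \eqref{eq:MVS} such that, for every $T\in(0,1]$, some sequence of initial data satisfies \eqref{H1}, \eqref{H2}, $V_i^0=w_0(X_i^0)$, $\W_2(\rho^N(0),\rho_0)\to0$ and $\kappa T^2\le10^6$, while
\[
\inf_{t\le T}\min_{i\ne j}\frac{d_{ij}(t)}{d_{ij}(0)}\longrightarrow0 .
\]
\end{prop}

We turn to kinetic data. For $f_0\in\mathcal P(\R^6)\cap L^\infty(\R^6)$ with a finite velocity moment of order greater than $9$, the system \eqref{eq:VS} has a unique global weak solution, and $u\in L^\infty(0,T;W^{1,\infty}(\R^3))$ for all $T$; see \cite[Theorem 2.1]{HS23b}, where $g$ is normalized. Let $\bar Z_i$ be the characteristic starting at $Z_i^0$:
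\[
\dot{\bar X}_i=\bar V_i,\qquad\dot{\bar V}_i=g+u(t,\bar X_i)-\bar V_i .
\]
With a universal constant $K_0>2$ that is fixed in the proof, we define the time of first \emph{contact} by
\[
\tau_N:=\inf\{t\ge0:\dmin(t)\le K_0R\}.
\]

\begin{thm}\label{thm:kin}
Assume \eqref{H1}. Let $f_0\in\mathcal P(\R^6)\cap L^\infty(\R^6)$ have compact support, let $(f,u)$ be the corresponding solution of \eqref{eq:VS}, and let $Z_1^0,\dots,Z_N^0$ be independent with law $f_0$. For every $T>0$ there is $C$ such that the following holds.
\begin{enumerate}
\item[(i)] With probability tending to one, for all $t\le\min(T,\tau_N)$,
\begin{equation}\label{eq:kin}
|Z(t)-\bar Z(t)|_\infty\le C\sqrt{\tfrac{\log N}N},\qquad \W_2(f^N(t),f(t))\le C\,\W_2(f^N(0),f_0)+C\sqrt{\tfrac{\log N}N}.
\end{equation}
\item[(ii)] $\displaystyle\liminf_{N\to\infty}\PP(\tau_N>T)>0$, and $\displaystyle\limsup_{N\to\infty}\PP(\tau_N\le t)\le Ct$ for all $t\le T$.
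\item[(iii)] For every $\eta>0$ there is $M$ such that, for large $N$, the following is true with probability at least $1-\eta$. One can move at most $M$ of the points $Z_i^0$, each by at most $MR$, so that the solution with the modified data has no contact and satisfies \eqref{eq:kin} on all of $[0,T]$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:as}
In the setting of Theorem \ref{thm:kin}, let $(Z_i^0)_{i\in\mathbb N}$ be an infinite independent sequence with law $f_0$, and start the $N$-particle system from its first $N$ terms. Almost surely there is a subsequence along which $\sup_{t\le T}\W_2(f^N(t),f(t))\to0$ for every $T>0$.
\end{cor}

\begin{rem}
\begin{itemize}
\item One has $\kappa=0$ if $\dmin(0)\gtrsim N^{-1/3}$, or if $S_\beta(0)/N$ is bounded for some $\beta>2$, or if $\W_\infty(\rho^N(0),\rho_0)^3\ll\dmin(0)^2$. Since \eqref{H2} gives $\kappa<\infty$, Theorem \ref{thm:mono} also recovers the short-time convergence of \cite{HMS25}. The term $N^{-1/2}$ in their estimate is absent from \eqref{eq:monoW} only because $\W_2(\rho^N(0),\rho_0)\gtrsim N^{-1/3}$.
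\item Theorem \ref{thm:kin} needs no separation hypothesis, no regularity of $f_0$ and no smallness. By (i) and (ii), conditionally on the absence of contacts, \eqref{eq:kin} holds on $[0,T]$ with probability tending to one.
\item We do \emph{not} prove that \eqref{eq:kin} holds on a fixed interval with unconditional probability tending to one. Since $N^2R^2\sim1$, one expects a number of contacts of order one, and going past them seems to require a stability theory for the lubrication regime. Likewise, Proposition \ref{prop:sharp} does not decide whether \eqref{eq:monoW} survives for large $\kappa T^2$.
\end{itemize}
\end{rem}

\subsection{Strategy}

Both proofs start from the approximation $G_i+\frac1N\sum_{j\ne i}\Phi(X_i-X_j)G_j\approx V_i$, which was identified in \cite{HS23a,HS23b}. We need it with an error that is small on the scale $R$ after integration in time.

In the monokinetic case we use the second order equation for $X_i-X_j$, as in \cite{HMS25}. As observed there, an absolute error smaller than $\dmin$ cannot be expected. We estimate instead the \emph{relative} error between $X_i-X_j$ and $\bar X_i-\bar X_j$. The far field converges in $C^1$, so only the near field contributes to this error, and its size is $\kappa$.

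In the kinetic case we first compare with the independent characteristics, in the manner of \cite{BP16}. We integrate the singularity over each encounter and classify encounters by distance and relative speed, an idea due to \cite{HJ15,Gra21}. This locates the particles up to about $N^{-1/2}$, which is far too coarse to detect contacts at distance $R\sim N^{-1}$. The main new step reaches that scale. We show that changing the initial datum of a particle moves that particle by a comparable amount and all others by much less. It follows that relative positions and velocities have bounded densities under the interacting dynamics, so that only boundedly many pairs come within $O(R)$ of each other. Resampling one particle of each such pair in a cube of side $O(R)$ removes these encounters and creates no new ones. The final count resembles the switching method of combinatorics.

Section \ref{sec:prelim} collects three deterministic lemmas, which are proved in Appendix \ref{app}. Sections \ref{sec:mono} and \ref{sec:kin} treat the monokinetic and the kinetic case.

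\section{Preliminaries}\label{sec:prelim}

We assume \eqref{H1} throughout. Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $\ell>0$ let
\[
\Phi_\ell(x)=\chi(|x|/\ell)\Phi(x),\qquad (A^\ell(X)Y)_i=\frac1N\sum_{j\ne i}\Phi_\ell(X_i-X_j)Y_j .
\]
The matrix $A^\ell$ is symmetric. We have
\begin{equation}\label{eq:kernel}
|\Phi_\ell(x)|\le\frac C{|x|+\ell},\qquad|\Phi_\ell(x)-\Phi_\ell(y)|\le C|x-y|\Big(\frac1{(|x|+\ell)^2}+\frac1{(|y|+\ell)^2}\Big).
\end{equation}
For the second bound, join $x$ and $y$ by a path of length at most $C|x-y|$ that stays outside the ball of radius $\min(|x|,|y|)$. The first bound gives, for any $r>0$ and a universal $C_1$,
\begin{equation}\label{eq:split}
|(A^\ell Y)_i|\le\frac{C_1}N\sum_{j\ne i}\frac{\1_{d_{ij}\le r}}{d_{ij}+\ell}|Y_j|+\frac{C_1}r|Y|_1 .
\end{equation}
In what follows $c_0>0$ is a sufficiently small universal constant. In particular $C_1c_0\le\frac14$.

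\begin{lem}\label{lem:drag}
Suppose that $\alpha_i:=R^2\sum_{j\ne i}d_{ij}^{-2}\le c_0$ for all $i$. Then the forces in \eqref{eq:newton} satisfy $|G|_2\le C|V|_2$ and
\[
G_i+\frac1N\sum_{j\ne i}\Phi(X_i-X_j)G_j=V_i+E_i,\qquad|E_i|\le C\alpha_i|G|_\infty,
\]
with a universal constant $C$.
\end{lem}

\begin{lem}\label{lem:inv}
Let $r\in(0,1]$, $\ell\le N^{-1/4}$ and $N\ge N_0(r)$. Let $X$ be a family of at most $N$ points such that
\begin{equation}\label{eq:near}
\frac1N\sum_{j\ne i}\frac{\1_{d_{ij}\le r}}{d_{ij}+\ell}\le c_0\qquad\text{for all }i.
\end{equation}
Then $\Id+A^\ell(X)$ is invertible, and $|(\Id+A^\ell(X))^{-1}Y|_p\le Cr^{-1}|Y|_p$ for $p=1,2,\infty$.
\end{lem}

\subsection{Stability of approximate solutions}

An \emph{$\ell$-solution with defect $E$} is a family of at most $N$ trajectories with
\begin{equation}\label{eq:point}
\dot X_i=V_i,\qquad\dot V_i=g-G_i,\qquad G+A^\ell(X)G=V+E .
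\end{equation}
For $E=0$ we call \eqref{eq:point} the \emph{point system}. It is a smooth ODE on the open set where $\Id+A^\ell(X)$ is invertible. On an interval $[0,t]$ we measure the interaction of a pair by
\[
\omega_{ij}:=\frac1{N(m_{ij}(t)+\ell)}+\frac1N\int_0^t\frac{\dd s}{(d_{ij}(s)+\ell)^2}.
\]
An $\ell$-solution is \emph{$(r,\Lambda)$-regular} on $[0,t]$ if for all $i$
\begin{equation}\label{eq:regular}
\frac1N\sum_{j\ne i}\frac{\1_{m_{ij}(t)\le r}}{m_{ij}(t)+\ell}\le c_0,\qquad\sum_{j\ne i}\omega_{ij}\le\Lambda,\qquad\sup_{[0,t]}|G_i|\le\Lambda .
\end{equation}

\begin{lem}\label{lem:stab}
Let $r,\ell,N$ be as in Lemma \ref{lem:inv} and let $t\le T$. Let $Z,Z'$ be $(r,\Lambda)$-regular $\ell$-solutions on $[0,t]$ with defects $E,E'$, and set $\Delta_i=\sup_{[0,t]}|Z_i-Z_i'|+\int_0^t|G_i-G_i'|$. With $C=C(r,\Lambda,T)$ the following holds.
\begin{enumerate}
\item[(a)] $\max_i\Delta_i\le C\max_i\big(|Z_i(0)-Z_i'(0)|+\int_0^t|E_i-E_i'|\big)$.
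\item[(b)] Suppose that $E=E'=0$ and that $Z_i(0)=Z_i'(0)$ for all $i$ outside a set $J$. Put $h=|Z(0)-Z'(0)|_\infty$ and $\mu=\max_i\sum_{j\in J\setminus\{i\}}(\omega_{ij}+\omega'_{ij})$. Then for $i\notin J$, $j\in J$ and $s\le t$,
\[
\Delta_i\le C\mu h,\qquad|Z_j(0)-Z_j'(0)|\le C|Z_j(s)-Z_j'(s)|+C\mu h .
\]
\end{enumerate}
\end{lem}

\section{Proof of Theorem \ref{thm:mono} and Proposition \ref{prop:sharp}}\label{sec:mono}

Let $\Gamma=\|\nabla w\|_\infty$ and $\theta=\W_2(\rho^N(0),\rho_0)$. The balls of radius $c'N^{-1/3}$ around the particles carry at most half of the mass of $\rho_0$ if $c'$ is small. Hence $\theta\gtrsim N^{-1/3}$. By \eqref{H2} there is $c_2>0$ with $\dmin(0)\ge c_2N^{-1/2}$. We fix $c_1\in(0,\frac12e^{-\Gamma\bar T}]$ and set $\ell=c_1c_2N^{-1/2}$. Constants $C$ may depend on $c_1$ and on the bound in \eqref{H2}. Terms $o(1)$ are uniform in time and in the particle indices.

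\paragraph{Step 1: \emph{Consistency of the characteristics.}}
Testing the Stokes equation with $u$ gives $\int\rho|u|^2\le\|w\|_\infty^2$. So $\rho(w-u)$ is bounded in $L^1\cap L^2$, and $u=\Phi*(\rho(w-u))$ is bounded. Then $\rho(w-u)$ is bounded in $L^1\cap L^\infty$. Hence $\nabla u$ is bounded and $\frac12$-H\"older in $x$, uniformly in time. In particular $H:=w-u$ is bounded and Lipschitz in $x$.

Let $\bar X_i$ be the trajectory of $w$ starting at $X_i^0$, and let $\bar V_i=w(t,\bar X_i)$ and $\bar G_i=H(t,\bar X_i)$. Then $\dot{\bar V}_i=g-\bar G_i$. Since the flow of $w$ is bi-Lipschitz and transports $\rho$,
\begin{equation}\label{eq:flow}
e^{-\Gamma t}\le\frac{\bar d_{ij}(t)}{d_{ij}(0)}\le e^{\Gamma t},\qquad\W_2(\bar\rho^N(t),\rho(t))\le\W_2(\bar f^N(t),f(t))\le C\theta .
\end{equation}
The family $\bar Z$ is an $\ell$-solution with defect $\bar E_i=\big(\Phi_\ell*(H\bar\rho^N)-u\big)(\bar X_i)$. We claim that
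\begin{equation}\label{eq:cons}
|\bar E|_2\le C\theta,\qquad|\bar E|_\infty=o(1).
\end{equation}

Let $k(x)=1+(|x|+\ell)^{-2}$. Both $k*\rho$ and $k*\bar\rho^N$ are uniformly bounded. For the latter, if $\bar X_i$ is the particle nearest to $x$, then $|x-\bar X_j|\ge\bar d_{ij}/2$ for $j\neq i$, and we use \eqref{H2} and $N\ell^2\gtrsim1$. Let $\pi$ be an optimal coupling of $\bar\rho^N(t)$ and $\rho(t)$. By \eqref{eq:kernel},
\[
|\bar E_i|\le C\ell^2+C\int\big(k(\bar X_i-y)+k(\bar X_i-y')\big)|y-y'|\dd\pi(y,y').
\]
The Cauchy-Schwarz inequality gives $|\bar E_i|^2\le C\ell^4+C\int(k(\bar X_i-y)+k(\bar X_i-y'))|y-y'|^2\dd\pi$. Averaging over $i$ proves the first claim. For fixed $r\in(0,1)$ and large $N$ we have $|\Phi_\ell-\Phi_r|\le Crk$, and $\Phi_r$ is bounded and Lipschitz. Hence $|\bar E|_\infty\le Cr+C_r\theta$, which proves the second claim.

\paragraph{Step 2: \emph{Convergence as long as the distances are controlled.}}
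Suppose that $d_{ij}\ge c_1d_{ij}(0)$ on some interval $[0,t]\subset[0,\bar T]$ for all pairs. Then $\dmin\ge\ell$ and $S_2\le CN$ there. By Lemma \ref{lem:drag}, $Z$ is an $\ell$-solution with $|E|_\infty\le CN^{-1}|G|_\infty$. The sum in \eqref{eq:near} is at most $rS_2/N$, so Lemma \ref{lem:inv} applies for a small fixed $r$. We have
\[
(\Id+A^\ell(X))(G-\bar G)=V-\bar V-(A^\ell(X)-A^\ell(\bar X))\bar G+E-\bar E .
\]
By \eqref{eq:kernel} and Schur's test, $|(A^\ell(X)-A^\ell(\bar X))\bar G|_p\le C|X-\bar X|_p$. Therefore
\[
|G-\bar G|_p\le C\big(|Z-\bar Z|_p+|\bar E|_p+N^{-1}|G|_\infty\big),\qquad p=2,\infty .
\]
For $p=\infty$ we absorb the last term, up to an error $C/N$. Gronwall's inequality, first for $p=\infty$ and then for $p=2$, and \eqref{eq:cons} give on $[0,t]$
\begin{equation}\label{eq:conv}
|Z-\bar Z|_\infty+|G-\bar G|_\infty=o(1),\qquad|Z-\bar Z|_2\le C\theta,\qquad|E|_\infty\le C/N .
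\end{equation}

\paragraph{Step 3: \emph{Control of the relative positions.}}
Now take $c_1=\frac12e^{-\Gamma\bar T}$. We write $C_0$ for constants that depend only on $\bar T$ and the limit solution. For a pair $i\neq j$ let $\xi=X_i-X_j$ and $\bar\xi=\bar X_i-\bar X_j$. Let $[0,t]\subset[0,T]$ be an interval on which
\begin{equation}\label{eq:buckle}
|\xi-\bar\xi|\le\tfrac12|\bar\xi|\qquad\text{for all pairs.}
\end{equation}
By \eqref{eq:flow}, both \eqref{eq:monod} and \eqref{eq:conv} hold there, and $|G|_\infty\le C_0$ for large $N$. With $U_i=V_i-G_i$ we have
\[
\ddot\xi+\dot\xi=U_i-U_j,\qquad\ddot{\bar\xi}+\dot{\bar\xi}=u(\bar X_i)-u(\bar X_j).
\]
Fix $r\in(0,1)$ and put $\Psi=\Phi-\Phi_r$. Lemma \ref{lem:drag} gives
\[
U_i=U^r(X_i)+\frac1N\sum_{k\ne i}\Psi(X_i-X_k)G_k-E_i,\qquad U^r(x):=\frac1N\sum_k\Phi_r(x-X_k)G_k .
\]
We estimate the contributions of the three terms to $U_i-U_j$.

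For the first term, $\nabla\Phi_r$ is bounded and Lipschitz, and $\|\nabla\Psi\|_{L^1}\le Cr$. So \eqref{eq:flow} and \eqref{eq:conv} imply $\|\nabla(U^r-u)\|_\infty\le C_0r+o(1)$.

For the second term, the argument for \eqref{eq:kernel} gives
\[
|\Psi(x)-\Psi(y)|\le C|x-y|\big(|x|^{-2}\1_{|x|\le r}+|y|^{-2}\1_{|y|\le r}\big),
\]
which handles the indices $k\ne i,j$. For the two remaining summands we use $|\Psi(\xi)|\le Cd_{ij}\cdot d_{ij}^{-2}\1_{d_{ij}\le r}$. The total contribution is at most $C_0\kappa_N(r/c_1)d_{ij}$.

For the third term, $|E|_\infty\le C/N=o(1)d_{ij}$.

Finally, writing differences of $u$ as integrals of $\nabla u$ along segments, we find
\[
|u(X_i)-u(X_j)-u(\bar X_i)+u(\bar X_j)|\le C_0|\xi-\bar\xi|+C_0|X-\bar X|_\infty^{1/2}|\bar\xi| .
\]
Thus $e=\xi-\bar\xi$ satisfies $e(0)=\dot e(0)=0$ and
\[
|\ddot e+\dot e|\le C_0|e|+C_0\big(\kappa_N(r/c_1)+r+o(1)\big)d_{ij}(0).
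\]
By Gronwall's inequality and \eqref{eq:flow}, on $[0,t]$,
\begin{equation}\label{eq:rel}
|\xi-\bar\xi|\le C_0T^2\big(\kappa_N(r/c_1)+r+o(1)\big)|\bar\xi| .
\end{equation}

\paragraph{Step 4: \emph{Conclusion of the proof of Theorem \ref{thm:mono}.}}
Let $c=1/(8C_0)$ with $C_0$ from \eqref{eq:rel}, and assume $\kappa T^2\le c$. If we choose $r$ small and then $N$ large, the right-hand side of \eqref{eq:rel} is at most $\frac13|\bar\xi|$. By continuity the solution exists and satisfies \eqref{eq:buckle} on $[0,T]$. This proves \eqref{eq:monod}, and \eqref{eq:monoW} follows from \eqref{eq:flow} and \eqref{eq:conv}.\qed

\paragraph{Step 5: \emph{Proof of Proposition \ref{prop:sharp}.}}
Let $\rho_0=\1_{[0,1]^3}$ and $w_0=\varphi(x_1)e_3$, where $\varphi$ is smooth, $\varphi=0$ on $(-\infty,2]$ and $\varphi=1$ on $[3,\infty)$. Then $\rho=\rho_0$, $u=0$, $w=e^{-t}w_0$ solves \eqref{eq:MVS}. Let $\beta=T/500$ and $X_k^0=4e_1+k\beta N^{-1/2}e_3$ for $k=1,2,3$. Place the other particles on a grid of mesh $\sim N^{-1/3}$ that asymptotically fills the unit cube. Then \eqref{H2} holds, $\theta\to0$, and $\kappa=2\beta^{-2}\le10^6T^{-2}$.

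Suppose that, along a subsequence, $d_{ij}\ge c_1d_{ij}(0)$ on $[0,T]$ for some $c_1>0$ and all pairs. By \eqref{eq:conv}, $G_k=e^{-t}e_3+o(1)$ for $k\le3$. The other particles have $G_k=o(1)$ and stay at distance at least $1$ from the first three. Set $a_N=N^{1/2}(X_3-X_2)$ and $b_N=N^{1/2}(X_2-X_1)$. Then $|a_N|$, $|b_N|$ and $|a_N+b_N|$ are at least $c_1\beta$. Since $\Phi$ is even and $(-1)$-homogeneous, Lemma \ref{lem:drag} gives
\begin{align*}
\ddot a_N+\dot a_N&=e^{-t}\big(\Phi(a_N+b_N)-\Phi(b_N)\big)e_3+o(1)(1+|a_N|),\\
\ddot b_N+\dot b_N&=e^{-t}\big(\Phi(a_N)-\Phi(a_N+b_N)\big)e_3+o(1)(1+|b_N|).
\end{align*}
A subsequence converges in $C^1$ to a solution of the limiting ODE. By uniqueness it has the form $(ae_3,be_3)$, with $a,b\ge c_1\beta$ on $[0,T]$ and
\[
(e^t\dot a)^{\cdot}=-\frac a{4\pi b(a+b)},\qquad(e^t\dot b)^{\cdot}=\frac b{4\pi a(a+b)},\qquad a(0)=b(0)=\beta,\quad\dot a(0)=\dot b(0)=0 .
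\]
So $a$ decreases and $b$ increases. On $[0,\beta]$, the bound $|(e^t\dot a)^{\cdot}|\le1/(4\pi\beta)$ gives $a\ge\beta/2$, and then $(e^t\dot b)^{\cdot}\le1/(2\pi\beta)$ gives $b\le2\beta$. Hence $(e^t\dot a)^{\cdot}\le-1/(48\pi\beta)$ on $[0,\beta]$, and $\dot a\le-1/(48\pi e)$ on $[\beta,T]$. Since $48\pi e<410$, the function $a$ vanishes before $411\beta<T$. This is a contradiction.\qed

\section{Proof of Theorem \ref{thm:kin} and Corollary \ref{cor:as}}\label{sec:kin}

In this section the constants $C$ depend only on $f_0$, $g$ and $T$. They do not depend on the parameters $b,L,\eps,K,M$ introduced below. The terms $o(1)$ and the meaning of ``$N$ large'' may depend on all of these.

On $[0,T]$ the characteristic flow is bi-Lipschitz and transports $f$. Hence $f$ is bounded and has bounded support, and $u=\Phi*\int(v-u)f\dd v$. We write $z=(Z_i^0)_i$ and
\[
\delta=N^{-1/2}\log N,\qquad D_{ij}=|z_i-z_j|,\qquad\bar m_{ij}=\bar m_{ij}(T),\qquad\bar G_i=\bar V_i-u(t,\bar X_i).
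\]
Then $D_{ij}\le C$ and $C^{-1}D_{ij}\le|\bar Z_i-\bar Z_j|\le CD_{ij}$. The family $\bar Z$ is a $\delta$-solution with defect $\bar E_i=(A^\delta(\bar X)\bar G)_i-u(t,\bar X_i)$. We call $i\neq j$ \emph{neighbours}, and write $i\sim j$, if $\bar m_{ij}\le4\delta$.

\paragraph{Step 1: \emph{Typical initial data.}}
We claim that, for suitable $r\in(0,1]$ and $C$, the set $\mathcal G$ of those $z\in(\operatorname{supp}f_0)^N$ which satisfy the following for all $i$ has probability $1-o(1)$.
\begin{enumerate}
\item[(G1)] $D_{ij}\ge N^{-2/5}$ for all $j\ne i$.
\item[(G2)] The particle $i$ has at most $C\log^2N$ neighbours. At each time, at most three indices $j\ne i$ satisfy $\bar d_{ij}\le4\delta$.
\item[(G3)] $\displaystyle\frac1N\sum_{j\ne i}\frac1{D_{ij}(\bar m_{ij}+\delta)}\le C$ \ and \ $\displaystyle\frac1N\sum_{j\ne i}\frac{\1_{\bar m_{ij}\le2r}}{\bar m_{ij}+\delta}\le\frac{c_0}6$.
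\item[(G4)] $\int_0^T|\bar E_i|\dd t\le C(\log N/N)^{1/2}$.
\end{enumerate}
Property (G1) fails with probability at most $CN^2N^{-12/5}$. A time grid of mesh $\delta$ shows that the second part of (G2) fails with probability at most $CN\delta^{-1}(N\delta^3)^4=o(1)$.

For the other properties we condition on $z_i$. If $\bar m_{ij}\le\lambda$ and $D_{ij}\le D$, then $|\bar X_i-\bar X_j|\le C\lambda$ and $|\bar V_i-\bar V_j|\le CD$ at one of the at most $1+TD/\lambda$ multiples of $\lambda/D$ in $[0,T]$. Since $f$ is bounded, this event has probability at most $C(\lambda^3D^3+\lambda^2D^4)$. As $\bar m_{ij}\le D_{ij}$, we may assume $\lambda\le D$, so the probability is at most $C\lambda^2D^4$. Taking $D=C$, or summing over dyadic $D$, we obtain
\[
\PP(\bar m_{ij}\le\lambda\mid z_i)\le C\lambda^2,\qquad\PP(D_{ij}\bar m_{ij}\le y\mid z_i)\le Cy^2 .
\]
So the number of neighbours has mean at most $C\log^2N$, and the sums in (G3) have means at most $C$ and $Cr$. After discarding the terms that violate (G1), their summands are independent and at most $N^{-1/10}$. For small $r$, Chernoff's bound and a union bound over $i$ give (G3) and the first part of (G2).

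At a fixed time the vectors $\Phi_\delta(\bar X_i-\bar X_j)\bar G_j$, $j\ne i$, are independent. They are bounded by $C/\delta$, have bounded variance, and have mean $u(t,\bar X_i)+O(\delta^2)$. By Bernstein's inequality, $|\bar E_i(t)|\le C(\log N/N)^{1/2}$ with probability at least $1-N^{-5}$. Since always $|\bar E_i|\le CN^{1/2}$, Fubini's theorem and Markov's inequality give (G4).

\paragraph{Step 2: \emph{Trajectories close to the characteristics.}}
Fix $z\in\mathcal G$. A family $Z$ with $\dot X=V$ is \emph{close} on $[0,t]\subset[0,T]$ if $|Z-\bar Z|_\infty\le\delta$ there. It need not start at $z$. The quantities $\bar Z$ and $D_{ij}$ and the relation $\sim$ always refer to $z$. For a close family and all $\lambda>0$,
\begin{equation}\label{eq:time}
|V_i-V_j|\le CD_{ij},\qquad\big|\{s\le t:d_{ij}(s)\le\lambda\}\big|\le C\lambda/D_{ij}.
\end{equation}
The first bound holds because $\delta\ll D_{ij}$. For the second, let $\bar\zeta=\bar Z_i-\bar Z_j$, so that $|\dot{\bar\zeta}|\le C|\bar\zeta|$. Split $[0,T]$ into at most $C$ intervals, on each of which $\bar\zeta$ stays within $\frac18|\zeta_0|$ of its initial value $\zeta_0$. On such an interval $|Z_i-Z_j-\zeta_0|\le\frac14|\zeta_0|$. If the position part of $\zeta_0$ has length at least $\frac12|\zeta_0|$, then $d_{ij}\ge D_{ij}/C$ throughout. Otherwise the velocity part has length at least $\frac12|\zeta_0|$, and the component of $X_i-X_j$ in its direction increases with speed at least $D_{ij}/C$. In both cases the bound follows.

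For $K_0R\le\ell\le\delta$ define
\[
q_{ij}(t)=\frac1{ND_{ij}(m_{ij}(t)+\ell)},\qquad q(t)=\max_i\sum_{j\sim i}q_{ij}(t).
\]
These are continuous and nondecreasing in $t$. By \eqref{eq:time} and the layer cake formula,
\begin{equation}\label{eq:omega}
\omega_{ij}\le Cq_{ij}(t),\qquad\int_0^t\frac{\1_{d_{ij}\le\delta}}{d_{ij}+\ell}\dd s\le\frac{C\log N}{D_{ij}} .
\end{equation}
If $i$ and $j$ are not neighbours, then $m_{ij}(t)\ge\bar m_{ij}-2\delta\ge\frac13(\bar m_{ij}+\delta)$, and $q_{ij}\le N^{-1/10}$. Together with (G3) this shows that there are $\eps_0>0$ and $\Lambda$, depending only on $f_0,g,T$, such that
\begin{equation}\label{eq:crit}
\text{a close family with $q(t)\le\eps_0$ satisfies the first two conditions in \eqref{eq:regular}.}
\end{equation}
Moreover, for every set $J$ of indices,
\begin{equation}\label{eq:mu}
\max_i\sum_{j\in J\setminus\{i\}}\omega_{ij}\le C\big(q(t)+|J|N^{-1/10}\big).
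\end{equation}

\paragraph{Step 3: \emph{The mean-field estimate.}}
Let $z\in\mathcal G$ and $|z'-z|_\infty\le N^{-1/2}$. Let $Z$ start at $z'$ and solve either the point system with cut-off $\ell\in[K_0R,\delta]$, or the true system \eqref{eq:stokes}--\eqref{eq:newton} up to its first contact. In the second case we set $\ell=K_0R$. We claim that $Z$ exists up to time $T$, or up to the first contact of the true system if that is earlier, and that
\begin{equation}\label{eq:mf}
|G|_\infty\le C,\qquad|Z-\bar Z|_\infty\le C(\log N/N)^{1/2}.
\end{equation}

Consider an interval $[0,t]$ on which $Z$ is close. At each time we separate the at most three indices in (G2) from the others, and we use (G3) for the latter. The sum in \eqref{eq:near} is then at most $18\pi/K_0+c_0/2$. For the true system we also get $\alpha_i\le3K_0^{-2}+(N\delta^2)^{-1}$. We fix the universal constant $K_0$ so large that \eqref{eq:near} holds and that Lemma \ref{lem:drag} applies with $|E|_\infty\le\frac14|G|_\infty$. For the point system, Lemma \ref{lem:inv} bounds $G$ and shows that the solution can be continued. For the true system, \eqref{eq:split} gives
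\[
|G|_\infty\le|V|_\infty+\tfrac12|G|_\infty+C_1r^{-1}|G|_2,
\]
and $|G|_2\le C|V|_2$. So $|G|_\infty\le C$ in both cases. We enlarge $\Lambda$ so that it bounds $|G|_\infty$ and $|\bar G|_\infty$.

We now regard $Z$ as a $\delta$-solution, with defect $E^\delta=E+(A^\delta-A^\ell)G$. With the cut-off $\delta$, every close family has $q\le CN^{-1/10}\log^2N$. So both $Z$ and $\bar Z$ are $(r,\Lambda)$-regular $\delta$-solutions by \eqref{eq:crit}. Lemma \ref{lem:drag}, \eqref{eq:omega}, (G1) and (G2) give
\[
\int_0^t|E_i^\delta|\le\frac CN\sum_{j\sim i}\int_0^t\frac{\1_{d_{ij}\le\delta}}{d_{ij}+\ell}+\frac C{N^2}\sum_{j\ne i}\int_0^t\frac1{(d_{ij}+\delta)^2}\le CN^{-3/5}\log^3N .
\]
Lemma \ref{lem:stab}(a) and (G4) now yield the second bound in \eqref{eq:mf}. It is smaller than $\delta/2$ for large $N$, so the claim follows by continuity.

For $z'=z$ this proves (i), because $\W_2(\bar f^N(t),f(t))\le C\W_2(f^N(0),f_0)$.

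\paragraph{Step 4: \emph{A criterion for the absence of contacts.}}
From now on $\ell=K/N$ with a large constant $K$, and hats denote solutions of the point system with this cut-off. Let $z,z'$ be as in Step 3, and let $\hat Z'$ start at $z'$. We claim that, for $K\ge K_1(f_0,g,T)$,
\begin{equation}\label{eq:nocontact}
\hat q'(t)\le\eps_0/2\quad\text{and}\quad\min_{i\ne j}\hat m'_{ij}(t)\ge4\ell\qquad\Longrightarrow\qquad\tau_N(z')>t .
\end{equation}
Let $Z$ be the true solution starting at $z'$. As long as $|X-\hat X'|_\infty\le\ell$, we have $d_{ij}\ge\hat d'_{ij}/2\ge2\ell>K_0R$, and $q\le2\hat q'\le\eps_0$. By Step 3 and \eqref{eq:crit}, $Z$ is then a regular $\ell$-solution. Its defect satisfies
\[
\int|E_i|\le C\int\alpha_i\le\frac CN\sum_{j\ne i}\omega_{ij}\le\frac CN .
\]
Lemma \ref{lem:stab}(a) gives $|Z-\hat Z'|_\infty\le C/N\le\ell/2$, and the claim follows by continuity.

\paragraph{Step 5: \emph{Probability of close encounters.}}
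Let $\eps\le\eps_0/10$ be small. For $z\in\mathcal G$ let $\hat Z$ start at $z$, and set
\[
T_\eps=\inf\{t\le T:\hat q(t)\ge2\eps\},\qquad\inf\emptyset=\infty .
\]
All events in this step are intersected with $\mathcal G$.

Let $|J|\le2$ and $i\notin J$. Let $t_j\in[0,T]$ for $j\in J$, and fix the $z_k$ with $k\notin J$. Consider the map
\begin{equation}\label{eq:map}
(z_j)_{j\in J}\longmapsto\big((\hat Z_j-\hat Z_i)(t_j)\big)_{j\in J}\qquad\text{on the set }\{z\in\mathcal G,\ T_\eps\ge\max_jt_j\}.
\end{equation}
It is injective and its inverse is $C$-Lipschitz. This is clear if all $t_j$ vanish. Otherwise, two solutions $\hat Z,\hat Z'$ with data in this set are regular on $[0,\max_jt_j]$, and $\mu\le C\eps$ by \eqref{eq:mu}. The two estimates in Lemma \ref{lem:stab}(b) give
\[
h\le C\max_{j\in J}\big|(\hat Z_j-\hat Z_i)(t_j)-(\hat Z_j'-\hat Z_i')(t_j)\big|+C\eps h,
\]
and the last term is absorbed for small $\eps$.

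Since $f_0$ is bounded, the image of the conditional law of $(z_j)_{j\in J}$ under \eqref{eq:map} therefore has a density bounded by $C$. We repeat the time discretization of Step 1, using \eqref{eq:time} and the last grid point \emph{before} the encounter. For $t\le T$ this gives
\begin{equation}\label{eq:enc}
\PP\big(\hat m_{ij}(t\wedge T_\eps)\le\lambda,\ D_{ij}\le D\ \big|\ (z_k)_{k\ne j}\big)\le C(\lambda^3D^3+t\lambda^2D^4).
\end{equation}
Summing over the $O(\log N)$ dyadic values of $D_{ij}$ allowed by (G1), we get
\begin{equation}\label{eq:enc2}
\PP\big(D_{ij}\hat m_{ij}(t\wedge T_\eps)\le y,\ D_{ij}\le D\big)\le C(y^3\log N+ty^2D^2).
\end{equation}
The case $|J|=2$ shows in the same way that two such events, for pairs $\{i,j\}$ and $\{i,k\}$ with $j\neq k$, occur together with probability at most a constant times the product of the two bounds.

Call a pair \emph{strong} if $\hat q_{ij}(T\wedge T_\eps)\ge(\log N)^{-3}$. Taking $y=N^{-1}\log^3N$, we find
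\begin{equation}\label{eq:double}
\PP(\text{two strong pairs share a particle})\le CN^3(N^{-2}\log^6N)^2=o(1).
\end{equation}
By (G2), the pairs that are not strong contribute at most $C/\log N$ to $\hat q$. Outside the event in \eqref{eq:double}, $T_\eps\le t$ thus forces $\hat q_{ij}(T_\eps)\ge\eps$ for some pair. This pair has $D_{ij}\hat m_{ij}(T_\eps)\le1/(N\eps)$, and also $D_{ij}\le1/(K\eps)$ because $\hat q_{ij}\le1/(KD_{ij})$. By \eqref{eq:enc2},
\begin{equation}\label{eq:stop}
\PP(T_\eps\le t)\le Ct\,\eps^{-4}K^{-2}+o(1).
\end{equation}
Combining \eqref{eq:nocontact}, \eqref{eq:enc} with $\lambda=4\ell$, and \eqref{eq:stop}, we obtain
\[
\PP(\tau_N\le t)\le Ct(\eps^{-4}K^{-2}+K^2)+o(1).
\]
Fixing $\eps$ and $K$ proves the second assertion of (ii).

\paragraph{Step 6: \emph{Removal of the close encounters.}}
We choose constants in the order $b,L,\eps,K,M$. All are large except $\eps$, which is small.

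Partition $\R^6$ into cubes of side $b\ell$. Call a cube $Q$ \emph{flat} if $f_0(Q)>0$ and $\int_Q|f_0-\fint_Qf_0|\le\frac14f_0(Q)$. The piecewise averages of $f_0$ converge to $f_0$ in $L^1$, so the other cubes have total $f_0$-measure $o(1)$.

Call a pair \emph{critical} if $\hat m_{ij}(T)\le L\ell$. Let $\mathcal S$ be the set of $z\in\mathcal G$ with $T_\eps=\infty$ such that
\begin{itemize}
\item there are at most $M$ critical pairs, and they are pairwise disjoint;
\item every critical pair has $D_{ij}\ge1/(K\eps)$, and $z_i,z_j$ lie in flat cubes.
\end{itemize}
For large $N$ critical pairs are strong, so disjointness is covered by \eqref{eq:double}. The other requirements are covered by \eqref{eq:stop}, \eqref{eq:enc} and Markov's inequality. For flatness we use that \eqref{eq:enc} is conditional on $z_i$. Altogether
\begin{equation}\label{eq:S}
\PP(\mathcal S^c)\le CL^2\eps^{-4}K^{-2}+CL^2K^2/M+o(1).
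\end{equation}
Given $b,L,\eps$, this is less than $\eta$ if $K$, then $M$, and then $N$ are large. Fix $z\in\mathcal S$.

\emph{Small changes of the data preserve regularity.} Let $|z'-z|_\infty\le3b\ell$. We claim that on $[0,T]$
\begin{equation}\label{eq:pert}
\hat q'\le5\eps,\qquad|\hat Z'-\hat Z|_\infty\le Cb\ell\le L\ell/8 .
\end{equation}
By Step 3, $\hat Z'$ exists and is close on $[0,T]$. As long as $|\hat Z'-\hat Z|_\infty\le L\ell/4$, a pair that is not critical has $\hat m'_{ij}\ge\hat m_{ij}(T)/2$, and so $\hat q'_{ij}\le2\hat q_{ij}(T)$. A critical pair has $\hat q'_{ij}\le1/(KD_{ij})\le\eps$, and each particle belongs to at most one. Hence $\hat q'\le5\eps$, and $\hat Z'$ is regular. Lemma \ref{lem:stab}(a) gives the bound $Cb\ell$. We fix $L\ge\max(8Cb,20)$, and \eqref{eq:pert} follows by continuity.

Now take two such data $z',z''$ that differ in at most $M$ indices. By \eqref{eq:pert} and \eqref{eq:mu} we have $\mu\le C\eps$. If $\eps$ is small in terms of $b$, Lemma \ref{lem:stab}(b) gives
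\begin{equation}\label{eq:local}
\sup_{[0,T]}|\hat Z_k'-\hat Z_k''|\le C\eps b\ell\le\ell/2\qquad\text{whenever }z_k'=z_k'' .
\end{equation}

\emph{Moving one particle.} Call a pair \emph{bad} if $\hat m_{ij}(T)\le5\ell$. Let $J=J(z)$ consist of the larger index of each bad pair. Consider a bad pair $i<j$, and let $Q_j$ be the cube containing $z_j$. For $y\in Q_j$ let $\hat Z^y$ be the solution obtained by replacing only $z_j$ by $y$. We claim that
\begin{equation}\label{eq:B}
\mathcal B_j:=\{y\in Q_j:\hat m^y_{ij}(T)\le5\ell\}\qquad\text{satisfies}\qquad|\mathcal B_j|\le Cb^{-2}|Q_j| .
\end{equation}
Use a time grid of mesh $\ell/D_{ij}$. If $y\in\mathcal B_j$, then $\hat d^y_{ij}(s)\le C\ell$ at some grid time $s$, by \eqref{eq:time}. By \eqref{eq:pert} and \eqref{eq:time}, the unperturbed distance $\hat d_{ij}$ is then at most $Cb\ell$ from $s$ until the next grid time. By the second bound in \eqref{eq:time}, this can happen for at most $Cb$ grid times.

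For each of these times, the map $y\mapsto(\hat Z^y_j-\hat Z^y_i)(s)$ has a $C$-Lipschitz inverse, exactly as in \eqref{eq:map}. Its velocity component stays in a ball of radius $Cb\ell$ by \eqref{eq:pert}. So the set of $y$ with $\hat d^y_{ij}(s)\le C\ell$ has measure at most $C\ell^3(b\ell)^3$. In total $|\mathcal B_j|\le Cb^4\ell^6$, which is \eqref{eq:B}.

The constant in \eqref{eq:B} does not depend on $L,\eps,K,M$. We may therefore fix $b$ at the outset so that $Cb^{-2}\le\frac14$. Since $Q_j$ is flat,
\begin{equation}\label{eq:half}
f_0(Q_j\setminus\mathcal B_j)\ge\tfrac12f_0(Q_j).
\end{equation}

\emph{Moving all of them.} Let $z'_j\in Q_j\setminus\mathcal B_j$ for $j\in J$, and let $z_k'=z_k$ for $k\notin J$. Then every pair has $\hat m'_{ij}(T)\ge4\ell$. There are three cases.
\begin{itemize}
\item For a bad pair $i<j$, compare $z'$ with the datum in which only $z_j$ is replaced by $z_j'$. The two data agree at $i$ and $j$, because critical pairs are disjoint. So \eqref{eq:local} gives $\hat m'_{ij}(T)\ge5\ell-\ell$.
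\item A critical pair that is not bad contains no element of $J$. Comparing $z'$ with $z$ in \eqref{eq:local} gives the same bound.
\item For the remaining pairs, \eqref{eq:pert} gives $\hat m'_{ij}(T)\ge L\ell/2\ge4\ell$.
\end{itemize}
By \eqref{eq:nocontact} we conclude that $\tau_N(z')>T$. By Step 3 the true solution starting at $z'$ satisfies \eqref{eq:kin} on $[0,T]$. At most $M$ points have been moved, each by at most $3b\ell=18\pi bKR$. In view of \eqref{eq:S}, this proves (iii) after enlarging $M$.

\paragraph{Step 7: \emph{Lower bound for the probability of no contact.}}
Choose the constants in Step 6 so that $\PP(\mathcal S)\ge\frac12$ for large $N$. For a set $J$ of at most $M$ indices let $\mathcal S_J=\{z\in\mathcal S:J(z)=J\}$. Let $\mathcal T_J$ be the set of data $z'$ with the following properties:
\begin{itemize}
\item $\tau_N(z')>T$, and $\hat Z'$ exists on $[0,T]$;
\item at most $M$ pairs have $\hat m'_{ij}(T)\le L\ell/2$;
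\item every element of $J$ is the larger index of such a pair.
\end{itemize}
A given $z'$ belongs to at most $2^M$ of the sets $\mathcal T_J$.

Every $z'$ constructed in Step 6 from some $z\in\mathcal S_J$ lies in $\mathcal T_J$. Indeed, by \eqref{eq:pert}, a pair with $\hat m'_{ij}(T)\le L\ell/2$ is critical for $z$, and a bad pair of $z$ has $\hat m'_{ij}(T)\le5\ell+L\ell/4\le L\ell/2$.

Now condition on $(z_k)_{k\notin J}$ and on the cubes that contain the $z_j$, $j\in J$. If the resulting fibre meets $\mathcal S_J$, then $\mathcal T_J$ has conditional probability at least $2^{-M}$, by \eqref{eq:half} and independence. Hence $\PP(\mathcal T_J)\ge2^{-M}\PP(\mathcal S_J)$, and
\[
\PP(\tau_N>T)\ge2^{-M}\sum_J\PP(\mathcal T_J)\ge4^{-M}\PP(\mathcal S)\ge\tfrac12\,4^{-M}.
\]
This completes the proof of Theorem \ref{thm:kin}.\qed

\paragraph{Step 8: \emph{Proof of Corollary \ref{cor:as}.}}
For $T\in\mathbb N$ let $\mathcal E_N^T$ be the event that $\tau_N>T$ and $\sup_{t\le T}\W_2(f^N(t),f(t))\le1/T$. Since $\W_2(f^N(0),f_0)\to0$ almost surely, (i) and (ii) give $\liminf_N\PP(\mathcal E_N^T)>0$. So with positive probability $\mathcal E_N^T$ occurs for infinitely many $N$. This last event is invariant under finite permutations of the sequence $(Z_i^0)$. By the Hewitt-Savage zero-one law \cite{HeS55} it has probability one. Almost surely we can thus choose $N_1<N_2<\dots$ such that $\mathcal E^T_{N_T}$ occurs for every $T\in\mathbb N$.\qed

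\appendix
\section{Proof of Lemmas \ref{lem:drag}, \ref{lem:inv} and \ref{lem:stab}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:drag}]
The argument is a form of the method of reflections, cf.\ \cite{Hof18,Mec19}. For small $c_0$ we have $\dmin\ge10R$. Write $F_j=G_j/N$ and $\|\varphi\|_j=\|\varphi\|_{L^\infty(B_j)}+R\|\nabla\varphi\|_{L^\infty(B_j)}$. By a cut-off and Bogovskii's operator, a field $\varphi$ that is divergence free in $B_j$ has a divergence free extension $\tilde\varphi$, supported in $B(X_j,2R)$, with $\|\nabla\tilde\varphi\|_{L^2}\le CR^{1/2}\|\varphi\|_j$.

\textbf{Step 1:} \emph{The bound on $|G|_2$.} The field $u_N$ minimizes the Dirichlet energy among divergence free fields that equal $V_j$ on each $B_j$. Hence
\[
\sum_jV_j\cdot F_j=\|\nabla u_N\|_{L^2}^2\le CR\sum_j|V_j|^2 .
\]
The linear map $V\mapsto F$ is symmetric and nonnegative, so its norm is at most $CR$.

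\textbf{Step 2:} \emph{The field of one particle.} Let $\nu_j$ be the measure $-\sigma(u_N,p_N)n\,\mathcal H^2$ on $\partial B_j$. Its total mass is $F_j$, and $u_N=\sum_ju_j$ with $u_j=\Phi*\nu_j$. On $B_j$ we have $u_j=V_j-v_j$, where $v_j=\sum_{k\ne j}u_k$ is smooth near $\overline{B_j}$. So $\beta:=\max_j\|u_j\|_j$ is finite. If $\varphi$ is divergence free in $B_j$, then
\[
\Big|\int\varphi\cdot\mathrm d\nu_j\Big|=\Big|\int\nabla u_j:\nabla\tilde\varphi\Big|\le CR^{1/2}\|\nabla u_j\|_{L^2}\|\varphi\|_j .
\]
The choice $\varphi=u_j$ gives $\|\nabla u_j\|_{L^2}\le CR^{1/2}\beta$, and so $|\int\varphi\cdot\mathrm d\nu_j|\le CR\beta\|\varphi\|_j$. We apply this to the columns of $\nabla\Phi(x-\cdot)$ and of $\Phi(x-\cdot)-\Phi(X_i-X_j)$. For $x\in\overline{B_i}$ and $i\ne j$ we obtain
\begin{equation}\label{eq:decay}
R|\nabla u_j(x)|+|u_j(x)-\Phi(X_i-X_j)F_j|\le C\beta R^2d_{ij}^{-2}.
\end{equation}

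\textbf{Step 3:} \emph{Conclusion.} Stokes' solution for one translating sphere shows that $\fint_{\partial B_i}\Phi(x-y)\dd\mathcal H^2(x)=(6\pi R)^{-1}\Id$ for $y\in\partial B_i$. By \eqref{H1} it follows that $\fint_{\partial B_i}u_i=G_i$. Hence
\[
V_i=G_i+\fint_{\partial B_i}v_i,\qquad u_i=G_i+\fint_{\partial B_i}v_i-v_i\quad\text{on }B_i .
\]
The second identity and \eqref{eq:decay} give $\beta\le|G|_\infty+Cc_0\beta$, so $\beta\le2|G|_\infty$. The first identity and \eqref{eq:decay} then give $|E_i|\le C\alpha_i|G|_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
Let $\psi$ be a standard radial mollifier of width $r'=c_0^{1/2}r^{3/2}\le r/4$, and let $\tilde\Phi=\Phi*\psi*\psi$. The Fourier transform of $\tilde\Phi$ is nonnegative. So the matrix $\tilde A$ with blocks $\frac1N\tilde\Phi(X_i-X_j)$, including the diagonal, is nonnegative.

For large $N$ we have $\ell\le r'$. Then $|\tilde\Phi(x)|\le C/(|x|+r')\le C/(|x|+\ell)$ for all $x$, and $|\tilde\Phi(x)-\Phi_\ell(x)|\le Cr'^2r^{-3}=Cc_0$ for $|x|\ge r$. By \eqref{eq:near}, the absolute row sums of the symmetric matrix $A^\ell-\tilde A$ are at most $Cc_0+C/(Nr')\le\frac12$. Schur's test gives $\Id+A^\ell\ge\frac12\Id$, which settles $p=2$.

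If $(\Id+A^\ell)W=Y$, then \eqref{eq:split} gives
\[
|W|_\infty\le|Y|_\infty+\tfrac14|W|_\infty+C_1r^{-1}|W|_1,
\]
and $|W|_1\le|W|_2\le2|Y|_\infty$. This settles $p=\infty$. The case $p=1$ follows by duality, since $A^\ell$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Write $A=A^\ell(X)$ and $A'=A^\ell(X')$.

\textbf{Step 1:} \emph{Proof of (a).} Let $e$ be the maximum on the right-hand side of (a). Put
\[
\gamma_i(s)=\int_0^s|G_i-G_i'|,\qquad\Theta(s)=e+\int_0^s|V-V'|_\infty ,
\]
so that $|X-X'|_\infty\le\Theta(s)$ on $[0,s]$. We have
\[
(\Id+A)(G-G')=Y:=V-V'-(A-A')G'+E-E' .
\]
By \eqref{eq:kernel} and \eqref{eq:regular}, $\int_0^s|Y_i|\le C\Theta(s)$ for each $i$. Lemma \ref{lem:inv} with $p=1$ applies at each time, so
\[
\int_0^s|G-G'|_1\le C\int_0^s|Y|_1\le C\Theta(s).
\]
Now apply \eqref{eq:split} to $A(G-G')$, bound the weights by those in the first condition of \eqref{eq:regular}, and integrate in time. This gives $\gamma_i(s)\le C\Theta(s)+\frac14\max_j\gamma_j(s)$. Hence $\max_i\gamma_i\le C\Theta$, and $|V-V'|_\infty\le e+\max_i\gamma_i\le C\Theta$. Gronwall's inequality gives $\Theta(t)\le Ce$, which proves (a).

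\textbf{Step 2:} \emph{Proof of (b).} By (a), $\Delta_k\le Ch$ for all $k$. By \eqref{eq:kernel}, for $i\ne k$,
\begin{equation}\label{eq:pairdiff}
|A_{ik}G_k-A'_{ik}G_k'|\le a_{ik}(s)|X_i-X_i'|+b_{ik}(s),
\end{equation}
where the nonnegative functions $a_{ik},b_{ik}$ satisfy
\[
\int_0^ta_{ik}\le C(\omega_{ik}+\omega_{ik}'),\qquad\int_0^tb_{ik}\le C(\omega_{ik}+\omega'_{ik})\Delta_k .
\]
The particles outside $J$ form two regular $\ell$-solutions with equal initial data. Their defects are $-\sum_{k\in J}A_{ik}G_k$ and $-\sum_{k\in J}A'_{ik}G'_k$. By \eqref{eq:pairdiff} the difference of these defects has time integral at most $C\mu h$. So (a) gives $\Delta_i\le C\mu h$ for $i\notin J$.

For $j\in J$ we have $\dot V_j=g-V_j+\sum_{k\ne j}A_{jk}G_k$, and similarly for $Z'$. Thus \eqref{eq:pairdiff} gives
\[
\Big|\frac{\mathrm d}{\mathrm ds}(Z_j-Z_j')\Big|\le\Big(2+\sum_{k\ne j}a_{jk}\Big)|Z_j-Z_j'|+\sum_{k\ne j}b_{jk} .
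\]
The coefficient in brackets has time integral at most $C$. The last sum has time integral at most $C\mu h$. Indeed, for $k\in J$ we use $\Delta_k\le Ch$ and the definition of $\mu$, and for $k\notin J$ we use $\Delta_k\le C\mu h$ and \eqref{eq:regular}. Gronwall's inequality, applied backwards from time $s$, completes the proof.
\end{proof}

\end{document}
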